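\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dom}{\textnormal{dom}}
\newcommand{\Dom}{\textnormal{Dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title[Zone diagrams]{Existence and nonexistence of zone diagrams in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zone diagram is an equilibrium version of a Voronoi diagram, defined by a
fixed point equation. Kopeck\'a, Reem and Reich proved its existence for
finitely many disjoint compact sites in a compact convex subset of a uniformly
convex space, under an additional boundary condition, and asked about arbitrary
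normed spaces. We prove existence for any family of positively separated sites
in any boundedly compact convex subset of a space which is either strictly
convex or uniformly smooth. If the space is both uniformly convex and uniformly
smooth, then we obtain existence and uniqueness with no compactness at all. On
the other hand, we show that zone diagrams do not always exist. There are three
finite sites in a four-dimensional normed space which have none, and the same is
true of three positively separated closed sites in a uniformly convex Banach
space.
\end{abstract}

\section{Introduction}
Let $(P_k)_{k\in K}$ be subsets, called sites, of a metric space $X$. The
Voronoi cell of $P_k$ collects the points which are at least as close to $P_k$
as to the other sites. In a zone diagram the comparison is made with the other
cells instead: $R_k$ consists of the points which are at least as close to $P_k$
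as to every $R_j$, $j\neq k$. Thus a zone diagram is a solution of a system of
equations between sets, and the first question about it is whether it exists.

Zone diagrams are due to T. Asano, J. Matou\v{s}ek and T. Tokuyama \cite{AMT},
who established existence and uniqueness for finitely many points in the
Euclidean plane. D. Reem and S. Reich \cite{RR} showed that two sites have a
zone diagram in every metric space. For more sites there are two general
results. A. Kawamura, J. Matou\v{s}ek and T. Tokuyama \cite{KMT} proved existence
and uniqueness for positively separated sites in finite dimensional spaces which
are both strictly convex and smooth. E. Kopeck\'a, D. Reem and S. Reich
\cite[Theorem 7.2]{KRR} proved existence for finitely many disjoint compact
sites in a compact convex subset $X$ of a uniformly convex space, provided that
the sites have the emanation property, a condition involving the boundary of
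$X$. As far as we know, later work \cite{Reem} has not enlarged the class of
spaces in which existence is known, and no example of nonexistence has been
given. The possibility that zone diagrams exist in all metric spaces is raised
in \cite[Section 1]{KMT}. In \cite[Section 8]{KRR} it is asked whether the
emanation property can be removed, whether existence extends to all normed
spaces without compactness, and whether uniform convexity together with uniform
smoothness implies uniqueness in infinite dimensions.

In this paper we answer these questions. Theorem \ref{thm:main} gives existence
for any number of arbitrary positively separated sites in any boundedly compact
convex set, as soon as a certain constant $\gamma(E)\in[0,1]$ of the ambient
space $E$ is smaller than $1$. This is the case if $E$ is strictly convex, and
also if $E$ is uniformly smooth. Theorem \ref{thm:unique} gives existence and
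uniqueness for positively separated sites in any convex subset of a uniformly
convex and uniformly smooth space, such as a Hilbert space or $L_p$ with
$1<p<\infty$. We then show that neither of the two hypotheses on the setting in
Theorem \ref{thm:main} can be omitted. Theorem \ref{thm:four} provides a
polyhedral norm on $\R^4$ and finitely many point sites (alternatively, three
finite sites) with no zone diagram, either in $\R^4$ or in a large ball. Theorem
\ref{thm:uc} provides three positively separated closed sites with no zone
diagram in a uniformly convex Banach space isomorphic to $\ell_2$.

Compared with \cite{KRR}, Theorem \ref{thm:main} dispenses with the emanation
property and with the finiteness of $K$, and it weakens both uniform convexity
and compactness. Compared with \cite{KMT}, it shows that in finite dimensions
either one of the two assumptions made there suffices for existence. For smooth
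norms this confirms the existence half of a conjecture in \cite{KMT}; we do not
settle the uniqueness half. Theorem \ref{thm:unique} extends the main result of
\cite{KMT} to infinite dimensions and to convex subsets, and its proof is a
quantitative version of the argument given there.

Section \ref{sec:def} contains the definitions, Section \ref{sec:outline} an
outline of the proofs, and Section \ref{sec:tools} some general tools. The
positive results are proved in Sections \ref{sec:main} and \ref{sec:unique}, and
the negative ones in Sections \ref{sec:four} and \ref{sec:uc}. Open problems are
listed in Section \ref{sec:end}.

\section{Definitions and Notation}\label{sec:def}
Throughout, $X$ is a nonempty convex subset of a real normed space
$(E,\|\cdot\|)$, and $(P_k)_{k\in K}$ is a tuple of at least two nonempty subsets
of $X$. We write $d$ for the infimal distance between points or sets, $[p,x]$ for
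a line segment, and $B[x,r]$ for a closed ball in $X$. The set $X$ is
\emph{boundedly compact} if all these balls are compact. The sites are
\emph{positively separated} if
\[
\sigma:=\inf\{d(P_j,P_k): j\neq k\}>0 .
\]
For a tuple $R=(R_k)_{k\in K}$ we put $R_{-k}=\bigcup_{j\neq k}R_j$.

\begin{defin}
Let $\dom(P,A)=\{x\in X: d(x,P)\leq d(x,A)\}$ and
$\Dom(R)=(\dom(P_k,R_{-k}))_{k\in K}$. A tuple $R$ is a zone diagram if
$\Dom(R)=R$, and a double zone diagram if $\Dom^2(R)=R$.
\end{defin}

Let $V=K\times X$, where $K$ is discrete. We identify a tuple $R$ with the subset
$\{(k,x):x\in R_k\}$ of $V$.

\begin{defin}
The radius of $(k,x)\in V$ is $r(k,x)=d(x,P_k)$. We say that $(j,y)$ attacks
$(k,x)$ if $j\neq k$ and $\|x-y\|<r(k,x)$. A set attacks an element if one of its
members does, and it is independent if it attacks none of its own members.
\end{defin}

Attacking is an open relation, and $\Dom(R)$ is the closed set of elements which
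$R$ does not attack. Hence a zone diagram is an independent set which contains
every element that it does not attack. In the language of directed graphs, it is
a kernel.

The space $E$ is \emph{strictly convex} if $\|u+e\|<2$ for all distinct unit
vectors $u,e$. It is \emph{uniformly convex} if, for each $\eps>0$, the numbers
$\|u+e\|$ with $\|u\|=\|e\|=1$ and $\|u-e\|\geq\eps$ are bounded away from $2$. It
is \emph{uniformly smooth} if for each $\eps>0$ there is $\tau>0$ such that
$\|a+b\|+\|a-b\|\leq 2\|a\|+\eps\|b\|$ whenever $\|b\|\leq\tau\|a\|$. In finite
dimensions, every smooth norm is uniformly smooth.

\begin{defin}
We set
\[
\gamma(E)=\sup\Bigl\{\min_{0\leq s\leq1}\|e-su\| :\ \|u\|=\|e\|=1,\ \|u+e\|=2\Bigr\}.
\]
\end{defin}

Taking $s=0$ shows that $\gamma(E)\leq 1$.

\begin{expl}
If $E$ is strictly convex, then $\gamma(E)=0$. More generally, if the segments in
the unit sphere have length at most $\lambda$, then $\gamma(E)\leq\lambda$.
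\end{expl}

\begin{expl}
If $E$ is uniformly smooth, then $\gamma(E)<1$. Indeed, let $\tau\leq1$ correspond
to $\eps=1/2$. If $\|u+e\|=2$, then $\|e+\tau u\|=1+\tau$, and so
$\|e-\tau u\|\leq1-\tau/2$.
\end{expl}

\begin{expl}
By compactness, $\gamma$ is upper semicontinuous on the set of norms on $\R^n$.
Since the strictly convex norms are dense, the norms with $\gamma<1$ form an open
dense set.
\end{expl}

\section{Outline of the proofs}\label{sec:outline}
An attack on an element of smaller or equal radius is always mutual. As a result,
the familiar greedy construction of an independent set, run in order of
increasing radius, produces a kernel of any finite subset of $V$. This
observation replaces the Schauder and Curtis--Schori theorems used in \cite{KRR}.
A limit of such kernels is almost a zone diagram, the only defect being that a
strict inequality may have turned into an equality. In a strictly convex space
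the defect disappears because bisectors are thin (compare \cite{Reem}). If
$\gamma(E)<1$, then a thick bisector can only be caused by an element of
substantially smaller radius, and we take the limit in stages.

For uniqueness we compare the least and the greatest double zone diagrams, as in
\cite{KMT}. We show that a gap between them, at nearly the smallest radius at
which they differ, forces a larger gap of the same kind.

Both counterexamples use long rows of closely spaced points, in which consecutive
points belong to different sites. The regions of these points block each other,
so a row behaves like a fixed obstacle. With such obstacles we confine other
regions to thin needles. In Section \ref{sec:four} three needles form an odd
cycle, in which each needle is long exactly when the next one is not. In Section
\ref{sec:uc} infinitely many needles encode an inconsistent system of conditions
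in the spirit of Yablo's paradox \cite{Yablo}. That system is modeled on
Lindenstrauss's retraction of $\ell_\infty$ onto $c_0$ \cite{Lindenstrauss},
followed by a shift of the kind used by Kakutani \cite{Kakutani}.

\section{Several technical tools}\label{sec:tools}
The first lemma is immediate from the definitions and the triangle inequality.
For part (b), compare \cite[Lemma 4.2]{KRR}.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $v'$ attacks $v$ and $r(v)\leq r(v')$, then $v$ attacks $v'$.
\item If $z\in[p,x]$, then $d(z,A)-\|z-p\|\geq d(x,A)-\|x-p\|$ for every nonempty
set $A$.
\end{enumerate}
\end{lem}

The mapping $\Dom$ reverses inclusions. The next statement is
\cite[Theorem 5.5]{RR}, together with the description of the greatest fixed point
in the Knaster--Tarski theorem \cite{Tarski}.

\begin{thm}\label{thm:double}{\bf (Reem--Reich)}
There are tuples $R\subseteq S$, with $R=\Dom(S)$ and $S=\Dom(R)$, such that every
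double zone diagram lies between $R$ and $S$. Moreover, $S$ contains every tuple
$U$ which contains the sites and satisfies $U\subseteq\Dom^2(U)$.
\end{thm}

The following lemma sharpens \cite[Observation 2.2]{KMT}.

\begin{lem}\label{lem:third}
Suppose that $\sigma>0$, $R=\Dom(S)$ and $S=\Dom(R)$. Then
$d(P_k,R_{-k}\cup S_{-k})\geq2\sigma/3$ for each $k$, and both $R$ and $S$ contain
$\{r\leq\sigma/3\}$.
\end{lem}
\begin{proof}
Assume that both tuples contain $\{r\leq m\}$, where $0\leq m<\sigma/3$; this is
true for $m=0$. Let $y\in S_j$ and $k\neq j$. Since $X$ is convex,
\[
\sigma-d(y,P_k)\leq d(y,P_j)\leq d(y,R_k)\leq\max\{d(y,P_k)-m,0\}.
\]
Hence $d(y,P_k)\geq(\sigma+m)/2$, and therefore $R$ contains
$\{r\leq(\sigma+m)/4\}$. The same holds with $R$ and $S$ interchanged. On iterating,
$m$ tends to $\sigma/3$. This gives the first assertion, which implies the second.
\end{proof}

If $R$ is a zone diagram and $\emptyset\neq Q\subseteq P_k$, then we write
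$R(Q)=\dom(Q,R_{-k})\subseteq R_k$, and $R(q)=R(\{q\})$.

\begin{lem}\label{lem:piece}
Let $R$ be a zone diagram and let $\sigma>0$.
\begin{enumerate}[(a)]
\item $R(Q)$ contains every $x$ with $d(x,Q)\leq\sigma/3$, and $R(q)$ is
star-shaped about $q$.
\item If $Q,Q'$ lie in different sites, $y\in R(Q')$ and $\|x-y\|<d(x,Q)$, then
$d(y,Q')<2d(x,Q)$ and $d(Q,Q')<4d(x,Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemmata \ref{lem:third} and \ref{lem:basic}(b). Part (b)
follows from $d(y,Q')\leq d(y,Q)<2d(x,Q)$.
\end{proof}

\section{The main existence result}\label{sec:main}
\begin{lem}\label{lem:greedy}
Every finite set $F\subseteq V$ has an independent subset $S$ such that each
$v\in F\setminus S$ is attacked by some $v'\in S$ with $r(v')\leq r(v)$.
\end{lem}
\begin{proof}
Go through $F$ in order of nondecreasing radius, and accept an element if no
previously accepted element attacks it. By Lemma \ref{lem:basic}(a), an accepted
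element does not attack previously accepted ones either.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that $X$ is boundedly compact and that each bounded set meets only finitely
many sites. Then every closed set $V_0\subseteq V$ has a closed independent subset
$S$ with the following property: for each $(k,x)\in V_0\setminus S$ there is
$(j,y)\in S$ such that
\[
j\neq k,\qquad \|x-y\|\leq r(k,x),\qquad r(j,y)\leq r(k,x).
\]
\end{lem}
\begin{proof}
The set $K$ is countable, so $V$ has a countable base. Choose finite sets
$F_1\subseteq F_2\subseteq\cdots\subseteq V_0$ with dense union in $V_0$, and let
$S_n\subseteq F_n$ be given by Lemma \ref{lem:greedy}. After passing to a diagonal
subsequence, each basic open set meets either all but finitely many of the $S_n$,
or only finitely many of them. Let $S$ be the set of points all of whose
neighborhoods meet all but finitely many $S_n$. Then $S$ is a closed subset of
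$V_0$, and it contains the cluster points of every sequence $v_n\in S_n$. It is
independent because attacking is an open relation.

Let $v\in V_0\setminus S$, and choose $v_n\in F_n$ converging to $v$. For large $n$
we have $v_n\notin S_n$, so $v_n$ is attacked by some $(j_n,y_n)\in S_n$ with
$r(j_n,y_n)\leq r(v_n)$. The points $y_n$ are bounded, and the sites $P_{j_n}$ meet
a fixed bounded set. Thus $(j_n,y_n)$ has a cluster point $(j,y)$, which is as
required.
\end{proof}

\begin{lem}\label{lem:equality}
Let $p$ be a nearest point of $P_k$ to $x\neq p$, and let $z\in[p,x]$ differ from
$p$ and $x$. Suppose that $\|x-y\|\geq r(k,x)$ and $\|z-y\|\leq r(k,z)$. Then
$u=(z-p)/\|z-p\|$ and $e=(z-y)/\|z-p\|$ are unit vectors, and $\|u+e\|=2$.
\end{lem}
\begin{proof}
Since $r(k,z)=\|z-p\|$, we have
\[
\|x-p\|\leq\|x-y\|\leq\|x-z\|+\|z-y\|\leq\|x-p\|.
\]
So equality holds throughout. Hence $\|e\|=1$ and $\|\lambda u+e\|=\lambda+1$ for
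$\lambda=\|x-z\|/\|z-p\|>0$. By convexity, the norm equals $1$ on all of $[u,e]$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a boundedly compact convex subset of a normed space $E$. A zone diagram
of the sites $(P_k)_{k\in K}$ exists in each of the following cases.
\begin{enumerate}[(a)]
\item $E$ is strictly convex, the sites are closed and pairwise disjoint, and each
bounded set meets only finitely many of them.
\item $\gamma(E)<1$ and the sites are positively separated.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $S$ be given by Lemma \ref{lem:limit} for $V_0=V$. If $p\in P_k$, then
$(k,p)\in S$, since otherwise the lemma would put $p$ in a second site. Suppose that
$S$ does not attack $(k,x)$, where $x\notin P_k$. Let $p\in P_k$ be nearest to $x$,
and let $z$ be an interior point of $[p,x]$. If $(k,z)\notin S$, then Lemma
\ref{lem:limit} gives $(j,y)\in S$, $j\neq k$, to which Lemma \ref{lem:equality}
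applies. Strict convexity yields $u=e$, that is, $y=p$. But then $(k,p)$ attacks
$(j,y)$, contrary to independence. Thus $(k,z)\in S$ for all such $z$, and
$(k,x)\in S$ because $S$ is closed. Hence $S$ is a zone diagram.

(b) We may assume that the sites are closed. Each bounded set meets only finitely
many of them, since $X$ is boundedly compact and $\sigma>0$. Write
$\gamma=\gamma(E)$, choose $q>1$ with $q\gamma<1$, and put $t_n=q^n\sigma/3$. We
construct independent sets $S^0\subseteq S^1\subseteq\cdots$ such that
$S^n\subseteq\{r\leq t_n\}$, and $S^n$ contains every element of $\{r\leq t_n\}$
which it does not attack. Their union is then a zone diagram.

The set $S^0=\{r\leq\sigma/3\}$ is independent by the triangle inequality. Given
$S^n$, let $V_0$ be the closed set of those $v$ with $t_n\leq r(v)\leq t_{n+1}$ which
$S^n$ does not attack. Let $S'\subseteq V_0$ be given by Lemma \ref{lem:limit}, and
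put $S^{n+1}=S^n\cup S'$. This set is independent by Lemma \ref{lem:basic}(a).

Suppose that $r(k,x)\leq t_{n+1}$ and that $S^{n+1}$ does not attack $(k,x)$. If
$r(k,x)\leq t_n$, then $(k,x)\in S^n$, so assume that $r(k,x)>t_n$. Let $p\in P_k$ be
nearest to $x$. By Lemma \ref{lem:basic}(b), $S^{n+1}$ attacks no $(k,z)$ with
$z\in[p,x]$. In particular, $(k,z)\in V_0$ if $z\neq x$ is close to $x$. Suppose that
such a $(k,z)$ is not in $S'$. Take $(j,y)\in S'$ from Lemma \ref{lem:limit} and $u,e$
from Lemma \ref{lem:equality}, and choose $s\in[0,1]$ with $\|e-su\|\leq\gamma$. Then
$1-s\leq\gamma$, so the point $z'=z-s(z-p)$ satisfies
\[
r(k,z')\leq\gamma t_{n+1}<t_n,\qquad \|z'-y\|\leq\gamma t_{n+1}<t_n\leq r(j,y).
\]
The first inequality shows that $(k,z')\in S^n$, and the second that $(k,z')$ attacks
$(j,y)$. This is impossible. Hence $(k,z)\in S'$, and $(k,x)\in S'$ by closedness.
\end{proof}

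\section{Existence and uniqueness without compactness}\label{sec:unique}
The following lemma plays the role of the cone lemma of \cite{KMT}. It will allow us
to work without nearest points.

\begin{lem}\label{lem:cone}
Let $E$ be uniformly convex and let $T>\sigma>0$. There is $c\in(0,1]$ with the
following property. Suppose that $x=p+tu$, where $\|u\|=1$ and
$\sigma/3\leq t\leq T$, and that $\|y-p\|\geq\sigma/2$ and $\|x-y\|\geq t-\eps$,
where $0\leq\eps\leq\sigma/8$. Then
\[
\|x-su-y\|\geq t-s+cs-\eps\qquad(0\leq s\leq\sigma/8).
\]
\end{lem}
\begin{proof}
If $\|x-y\|\geq t+\sigma/8$, this follows from the triangle inequality. Otherwise
$\|x-y\|$ is within $\sigma/8$ of $t$, and the unit vector $e=(x-y)/\|x-y\|$ satisfies
$\sigma/2\leq\|y-p\|\leq T\|u-e\|+\sigma/8$. Therefore $\|u+e\|\leq2-c$, with $c$
depending only on $E,T,\sigma$. Let $g$ be a functional of norm one with $g(e)=1$.
Then $g(u)\leq1-c$, and $\|x-su-y\|\geq g(x-y)-sg(u)\geq t-\eps-s(1-c)$.
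\end{proof}

\begin{thm}\label{thm:unique}
Let $X$ be a convex subset of a uniformly convex and uniformly smooth normed space.
Then every tuple of positively separated sites in $X$ has exactly one zone diagram,
and this is also its only double zone diagram.
\end{thm}
\begin{proof}
Let $R\subseteq S$ be as in Theorem \ref{thm:double}. It suffices to show that $R=S$.
Suppose otherwise, and let $t_*=\inf\{r(v):v\in S\setminus R\}$. By Lemma
\ref{lem:third}, $t_*\geq\sigma/3$. Let $c$ be given by Lemma \ref{lem:cone} for
$T=t_*+\sigma$. Choose $h\in(0,\sigma/8]$ such that
\begin{equation}\label{eq:smooth}
\|a+b\|+\|a-b\|\leq2\|a\|+c\|b\|/16\quad\text{whenever }\|a\|\geq t_*/2,\ \|b\|\leq h .
\end{equation}
Put $\alpha=ch/16$ and
\[
M=\sup\{d(x,R_k):(k,x)\in S,\ r(k,x)\leq t_*+\alpha\}.
\]
Since the sets $R_k$ are closed in $X$ and contain the sites, $0<M<\infty$.

Fix $(k,x)\in S$ with $r(k,x)\leq t_*+\alpha$ and $\delta:=d(x,R_k)>0$. Let
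$0<\eps<\min\{\alpha,c\delta/4\}$, and choose $p\in P_k$ with
$t:=\|x-p\|<r(k,x)+\eps$. Then $t_*\leq t\leq t_*+2\alpha$. Write
$x_s=x-s(x-p)/t$. As $d(x,R_{-k})\geq t-\eps$, Lemmata \ref{lem:third} and
\ref{lem:cone} give
\begin{equation}\label{eq:slack}
d(x_s,R_{-k})\geq\|x_s-p\|+cs-\eps\qquad(0\leq s\leq h).
\end{equation}
In particular, $B[x_h,ch/4]\subseteq S_k$. The points $z$ of this ball satisfy
$r(k,z)\leq t-3h/4<t_*$, so in fact
\begin{equation}\label{eq:ball}
B[x_h,ch/4]\subseteq R_k .
\end{equation}

Let $s^*$ be the least $s\geq0$ with $x_s\in R_k$. Then $\delta\leq s^*\leq h$. Fix
$s\in(s^*-\eps,s^*)$, and note that $s>3\delta/4$. Since $x_s\notin R_k$, some
$(j,y)\in S$ attacks $(k,x_s)$, and then $\|x_s-y\|<t-s$. By \eqref{eq:slack} we have
$x_s\in S_k$, so $(j,y)\notin R$. Consequently,
\[
t_*\leq r(j,y)\leq d(y,R_k)\leq\|y-x_{s^*}\|<t-s+\eps<r(k,x).
\]
It follows that $d(y,R_j)\leq M$.

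Consider the convex function $f(\lambda)=\|y-x_\lambda\|$ on $\R$. We have
$f(0)<t\leq t_*+ch/8$. From $d(y,R_k)\geq t_*$, \eqref{eq:ball} and the convexity of
$X$ we get $f(h)\geq t_*+ch/4$. Thus $f(h)-f(0)\geq ch/8$, and also
$f(0)\geq t_*-h\geq t_*/2$. Now \eqref{eq:smooth} gives $f(0)-f(-h)\geq ch/16$, and
convexity gives $f(s)-f(0)\geq cs/16$. Therefore
\[
M\geq d(x,R_j)-f(0)\geq t-\eps-f(s)+cs/16\geq(1+c/16)(\delta-\eps)-\eps .
\]
Letting $\eps\to0$ and taking the supremum over $(k,x)$, we arrive at
$M\geq(1+c/16)M$, a contradiction.
\end{proof}

\section{Nonexistence in dimension four}\label{sec:four}
Let $W$ be $\R^3$ with the polyhedral norm
\[
|w|=\max_{i}\max\{|w_i|,\ |w_i+w_{i+1}/2|\},
\]
the indices being taken modulo $3$. Consider the rays $a_k(s)=p_k+su_k$, $s\geq0$,
given by
\[
a_1(s)=\bigl(s,0,\tfrac{s-1}2\bigr),\qquad
a_2(s)=\bigl(\tfrac{s-1}2,s,0\bigr),\qquad
a_3(s)=\bigl(0,\tfrac{s-1}2,s\bigr).
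\]
The cyclic shift of the coordinates is an isometry which permutes them cyclically.
The vector $u_1=(1,0,1/2)$ has norm $1$, and the linearly independent functionals
$w_1$, $w_1+w_2/2$ and $w_3+w_1/2$ equal $1$ on it. Hence each $u_k$ is a vertex of
the unit ball.

\begin{lem}\label{lem:rays}
Let $s,t\geq0$.
\begin{enumerate}[(a)]
\item $|a_k(s)-a_{k-1}(t)|\geq s$, and if $t\leq1$, then $|a_k(s)-a_{k+1}(t)|\geq s$.
\item If $1<t<s$, then $|a_k(s)-a_{k+1}(t)|<s$.
\item $|a_k(s)-p_j|\geq s+1/4$ for $j\neq k$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $k=1$. For (a), look at the first coordinate. For (c), use $w_1$ if $j=2$
and $w_1+w_2/2$ if $j=3$. For (b), the six functionals defining the norm take on
$a_1(s)-a_2(t)$ the values
\[
s-\tfrac{t-1}2,\quad -t,\quad \tfrac{s-1}2,\quad s-t+\tfrac12,\quad
\tfrac{s-1}4-t,\quad s-\tfrac12-\tfrac{t-1}4,
\]
all of which lie in $(-s,s)$.
\end{proof}

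\begin{lem}\label{lem:needle}
For each vertex $u$ of the unit ball of $W$ there is a finite set
$Z\subset W\setminus\{0\}$, consisting of vectors of norm at most $2$, such that:
\begin{enumerate}[(a)]
\item $|su-z|\geq s$ for all $s\geq0$ and $z\in Z$;
\item if $|w|\geq1$, then $d(w,Z)\leq|w|$, with strict inequality unless $w=|w|u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_1,\ldots,g_m$ be the functionals of norm one which define the facets
containing $u$. The only unit vector on which all of them equal $1$ is $u$. Choose
$c_i$ in the relative interior of the $i$-th facet, and put $z_i=u-c_i$. Then
$g_i(z_i)=0$, and $|w-z_i|=g_i(w)$ for $w$ near $u$. So $\{z_1,\ldots,z_m\}$ satisfies
(b) for the unit vectors in an open neighborhood of $u$.

If $w$ is a unit vector outside this neighborhood, choose $i$ with $g_i(w)<1$ and put
$z=w-\max\{g_i(w),0\}u$. Then $g_i(z)\leq0$ and $|w-z|<1$. By compactness, finitely
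many such $z$ serve for all these $w$. Let $Z$ consist of them and of the $z_i$. Each
$z\in Z$ has $g_i(z)\leq0$ for some $i$, which gives (a). Property (b) holds for unit
vectors, and it extends to $|w|\geq1$ by the triangle inequality.
\end{proof}

Let $\rho=1/100$, and let $Z_k=p_k+\rho Z$, where $Z$ is given by Lemma
\ref{lem:needle} for $u=u_k$. For $z\in Z_k$ put $z^*=z-2\mu u_k$. Here
$\mu\in(0,10^{-3})$ is chosen so small that all the points $z^*$ and $p_1,p_2,p_3$ are
more than $10\mu$ apart. By Lemmata \ref{lem:needle}(a) and \ref{lem:rays}(c),
\begin{equation}\label{eq:clear}
|a_j(s)-z^*|\geq s+2\mu\qquad\text{for all }j,\ z^*\text{ and }s\geq0 .
\end{equation}
Let $E=\R\times W$, with the norm $\|(\xi,w)\|=\max\{|\xi|,|w|\}$. The \emph{row} of
$z^*$ is the set $\{(\xi,z^*):\xi\in3\mu\Z,\ |\xi|\leq20\}$. Let $F$ be the finite set
formed by all the rows and the three points $q_k=(0,p_k)$.

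\begin{thm}\label{thm:four}
Let $X$ be a convex subset of the four-dimensional space $E$ which contains the closed
ball of radius $30$ about the origin. Partition $F$ into sites so that $q_1,q_2,q_3$
lie in three different sites, and any two consecutive points of a row lie in different
sites. Then these sites have no zone diagram in $X$. In particular, this applies to the
partition of $F$ into singletons, and to a partition of $F$ into three sites.
\end{thm}
\begin{proof}
Suppose that $R$ is a zone diagram. Here $\sigma=3\mu$. Call two points of $F$
\emph{rivals} if they lie in different sites. Since the sites are finite, $x\in R(q)$
if and only if $\|x-q\|\leq\|x-y\|$ for every rival $q'$ of $q$ and every $y\in R(q')$.

\emph{Step 1: the rows.} Let $q=(\xi_0,z^*)$ be a row point with $|\xi_0|\leq19$. We
claim that
\begin{equation}\label{eq:row}
(\xi,w)\in R(q)\quad\Longrightarrow\quad|\xi-\xi_0|\leq\mu\ \text{ and }\ |w-z^*|\leq2\mu .
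\end{equation}
Put $a=|\xi-\xi_0|$ and $b=|w-z^*|$. By Lemma \ref{lem:piece}(a), the regions of the two
neighbors of $q$ in its row contain the balls of radius $\mu$ about them. Hence
$\max\{a,b\}\leq\max\{|a-3\mu|,b\}-\mu$. This forces $\max\{a,b\}\leq2\mu-a$, which
proves \eqref{eq:row}.

Next, if $|\xi_0|\leq18$, then $x=(\xi_0,z)$ belongs to $R(q)$. Otherwise there are a
rival $q'$ of $q$ and $y\in R(q')$ with $\|x-y\|<2\mu$. By Lemma \ref{lem:piece}(b),
$\|q-q'\|<8\mu$, so $q'$ is another point of the same row. By \eqref{eq:row}, the first
coordinate of $y$ is then at least $2\mu$ away from $\xi_0$, a contradiction.

\emph{Step 2: the needles.} Let $x=(\xi,w)\in R(q_k)$, where $|\xi|\leq10$ and
$|w-p_k|\geq\rho$. We claim that $w=a_k(s)$ for some $s\geq|\xi|$. Let $z\in Z_k$ be
nearest to $w$. The row of $z^*$ contains a rival $(\xi_0,z^*)$ of $q_k$ with
$|\xi_0-\xi|\leq3\mu$. By Step 1, $\|x-q_k\|\leq\max\{3\mu,|w-z|\}$. Since $\rho>3\mu$,
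this means that $\max\{|\xi|,|w-p_k|\}\leq d(w,Z_k)$. The claim follows from Lemma
\ref{lem:needle}(b).

\emph{Step 3: the odd cycle.} Call $k$ \emph{long} if $R(q_k)$ contains a point
$(\xi,a_k(s))$ with $s>1$ and $0<\xi\leq s$.

Suppose that both $k$ and $k+1$ are long, and let $x=(\xi,a_k(s))$ witness the first
fact. Since $R(q_{k+1})$ is star-shaped, it contains a point $y=(\xi',a_{k+1}(t))$ with
$1<t<s$ and $0<\xi'\leq t$. By Lemma \ref{lem:rays}(b), $\|x-y\|<s=\|x-q_k\|$. This is
impossible.

Suppose now that $k$ is not long. Then $x=(2,a_k(2))\notin R(q_k)$, so there are a rival
$q'$ of $q_k$ and $y=(\xi,w)\in R(q')$ with $\|x-y\|<2$. Thus $0<\xi<4$ and
$|a_k(2)-w|<2$, and $\|q'-q_k\|<8$ by Lemma \ref{lem:piece}(b). In view of
\eqref{eq:clear} and \eqref{eq:row}, $q'$ is not a row point, so $q'=q_j$ with $j\neq k$.
By Lemma \ref{lem:rays}(c), $|w-p_j|\geq\rho$. By Step 2, $w=a_j(t)$ with $t\geq\xi$.
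Lemma \ref{lem:rays}(a) now shows that $j=k+1$ and $t>1$. Hence $k+1$ is long.

We have shown that $k$ is long if and only if $k+1$ is not. This cannot hold for all $k$
modulo $3$.
\end{proof}

If $X$ is a large closed ball, then the sites lie in its interior, so all the hypotheses
of \cite[Theorem 7.2]{KRR} hold except uniform convexity. By Theorem \ref{thm:main}, this
space has $\gamma(E)=1$, so the bound on $\gamma(E)$ there cannot be relaxed.

\section{Nonexistence in a uniformly convex space}\label{sec:uc}
We begin with a directed graph. Its vertex set $I$ consists of symbols
$\mathsf A_{n,m}$, $\mathsf B_{n,m}$, $\mathsf C_{n,m}$, $\mathsf D_n$, where $n,m\geq0$
are integers. Its arrows are
\begin{gather*}
\mathsf A_{n+1,m'}\to\mathsf B_{n,m}\ \ (m'\geq m),\qquad
\mathsf A_{n+1,m}\to\mathsf C_{n,m},\qquad
\mathsf B_{n,m}\to\mathsf D_n,\\
\mathsf C_{n,m}\to\mathsf A_{n,m+1},\qquad
\mathsf D_n\to\mathsf A_{n,m+1}.
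\end{gather*}
An arrow $j\to i$ has the weight $\theta_{ji}=3/4$ if $i$ is of type $\mathsf C$, and
$\theta_{ji}=1/4$ otherwise. Define levels by $\lambda(\mathsf A_{n,m})=3n$,
$\lambda(\mathsf D_n)=3n+1$ and $\lambda(\mathsf B_{n,m})=\lambda(\mathsf C_{n,m})=3n+2$.
If $j\to i$, then $\lambda(j)-\lambda(i)\in\{1,2\}$.

\begin{lem}\label{lem:paradox}
No function $y:I\to\R$ satisfies both of the following conditions for all $i\in I$.
\begin{enumerate}[(i)]
\item If $y(j)\geq\theta_{ji}+1/4$ for some arrow $j\to i$, then $y(i)\leq0$.
\item If $y(j)\leq\theta_{ji}-1/4$ for all arrows $j\to i$, then $y(i)\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $y$ does, and fix $n$. If $y(\mathsf A_{n+1,m})\geq1/2$ for infinitely many
$m$, then $y(\mathsf B_{n,m})\leq0$ for all $m$, so $y(\mathsf D_n)\geq1$. Otherwise
$y(\mathsf C_{n,m})\geq1$ for all large $m$. In both cases,
\begin{equation}\label{eq:null}
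y(\mathsf A_{n,m})\leq0\quad\text{for all large }m .
\end{equation}
Applying this with $n+1$ in place of $n$, we find that $y(\mathsf B_{n,m})\geq1$ for some
$m$. Hence $y(\mathsf D_n)\leq0$ for all $n$. No arrow ends at $\mathsf A_{n,0}$, so
$y(\mathsf A_{n,0})\geq1$ for all $n$. If $y(\mathsf A_{n+1,m})\geq1$, then
$y(\mathsf C_{n,m})\leq0$, and therefore $y(\mathsf A_{n,m+1})\geq1$. By induction on $m$,
$y(\mathsf A_{n,m})\geq1$ for all $n$ and $m$. This contradicts \eqref{eq:null}.
\end{proof}

\subsection*{The space}
Let $\eta=19/20$ and $\psi(a,b)=(a^2+2\eta ab+b^2)^{1/2}$ for $a,b\geq0$. The function
$\psi$ is symmetric, its partial derivatives lie in $[\eta,1]$, and for $a>0$,
\begin{equation}\label{eq:psi}
a+\eta b\leq\psi(a,b)\leq a+\eta b+b^2/(2a).
\end{equation}
For $i\in I$ and $y\in\R$ put
\[
\delta_i=10^{-6}\,2^{-\lambda(i)},\qquad t_i(y)=1+(40+y)\delta_i,\qquad T_i=t_i(1).
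\]
If $j\to i$, then $\delta_i/4\leq\delta_j\leq\delta_i/2$, and we set
\[
d_{ij}=d_{ji}=(1-\eta)\,t_i(1/2)+\eta\, t_j(\theta_{ji}).
\]
For all other pairs $i\neq j$ we set $d_{ij}=3/2$. Let $H$ be $\ell_2(I)$, with unit
vectors $e_i$ and with the equivalent norm
\[
|h|^2=\tfrac14\|h\|_2^2+\sup_{i\neq j}\tfrac14\bigl(d_{ij}^2-\tfrac12\bigr)(h_i-h_j)^2 .
\]
The coefficients in the supremum lie in $[1/8,7/16]$, so $|e_i-e_j|=d_{ij}$. Let
$W=H\times\R$ with the norm $\psi(|h|,|t|)$, and let $E=\R\times W$ with the norm
\[
\|(\xi,h,t)\|^2=\xi^2+\psi(|h|,|t|)^2 .
\]
We call $t$ the height of $(\xi,h,t)$. Since
$\psi(a,b)^2=(1-\eta)(a^2+b^2)+\eta(a+b)^2$, the squared norm of $E$ is the square of an
equivalent Hilbert norm plus the square of a seminorm. By the parallelogram law, $E$ is
uniformly convex.

\subsection*{A planar model}
Fix $\rho=10^{-2}$ and $\mu=10^{-5}$. In the Euclidean half-plane
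$\Pi=\R\times[0,\infty)$ take the sites $\Lambda_0=6\mu\Z\times\{0\}$ and
$\Lambda_1=\Lambda_0+(3\mu,0)$. By Theorem \ref{thm:unique} they have a unique double
zone diagram $G=(G_0,G_1)$, and it is a zone diagram. By uniqueness,
$\Gamma=G_0\cup G_1$ is $3\mu$-periodic.

The following remark applies both in $\Pi$ and in $E$. Given $x$ and $q$, let $q'$ be
obtained by shifting the first coordinate of $q$ by $3\mu$ in the direction of $x$. Then
$\|x-q'\|^2\leq\|x-q\|^2+9\mu^2$, and consequently
\begin{equation}\label{eq:nine}
\|x-q\|\leq d(x,B[q',\mu])+\mu/2\quad\Longrightarrow\quad\|x-q\|\leq9\mu .
\end{equation}
Together with Lemma \ref{lem:third}, this shows that $\Gamma\subseteq\R\times[0,9\mu]$.
The function
\[
\Phi(\zeta)=\max_{\xi\in\R}d((\xi,\zeta),\Gamma)
\]
is therefore $1$-Lipschitz and satisfies $\zeta-9\mu\leq\Phi(\zeta)\leq\zeta+2\mu$. By
periodicity, a nearest point of $\Gamma$ to $(\xi,\zeta)$ has first coordinate within
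$3\mu/2$ of $\xi$. It follows that on $[1/3,\infty)$ all difference quotients of $\Phi$
are at least $(1+36\mu^2)^{-1/2}$.

By \eqref{eq:psi}, the number $\Phi(\psi(\rho,T_i-b))$ is larger than $T_i$ for
$b=\rho/2$ and smaller than $T_i$ for $b=\rho$. Choose $b_i\in(\rho/2,\rho)$ for which it
equals $T_i$, and put $\phi_i(t)=\Phi(\psi(\rho,t-b_i))$. For $t\geq1/2$ the derivative
of $\psi(\rho,t-b_i)$ lies in $[(1+9\rho^2)^{-1/2},1)$. Hence
\begin{equation}\label{eq:phi}
\phi_i(t)<t\ \ (t>T_i),\qquad \phi_i(t)\leq t+10^{-3}(T_i-t)\ \ (1/2\leq t\leq T_i).
\end{equation}

\subsection*{The sites}
Let $p_i=(0,e_i,0)\in E$, and define a cup in $W$ by
\[
Z_i=\{(e_i+w,t):|w|=\rho,\ -\rho\leq t\leq b_i\}\cup\{(e_i+w,-\rho):|w|\leq\rho\}.
\]
Its distance from $(e_i,T_i)$ is $\psi(\rho,T_i-b_i)$. So we can choose $\xi_i\in\R$ such
that the $1$-Lipschitz surjection $\pi_i:E\to\Pi$, $\pi_i(\xi,v)=(\xi+\xi_i,d(v,Z_i))$,
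satisfies
\begin{equation}\label{eq:tip}
d(\pi_i(0,e_i,T_i),\Gamma)=T_i .
\end{equation}
Let $Q_{i,\ell}=\pi_i^{-1}(\Lambda_\ell)$ for $\ell=0,1$. We call $\{p_i\}$, $Q_{i,0}$ and
$Q_{i,1}$ the \emph{pieces} of $i$, and we put them into the sites $P_{\lambda(i)}$,
$P_{\lambda(i)+1}$ and $P_{\lambda(i)+2}$ respectively, with indices modulo $3$. The
distance between $Q_{i,0}$ and $Q_{i,1}$ is $3\mu$, and any other two pieces are at least
$\rho$ apart. Thus the three sites are closed, and $\sigma=3\mu$.

\begin{thm}\label{thm:uc}
The space $E$ is a uniformly convex Banach space isomorphic to $\ell_2$, and the three
positively separated closed sites $P_0,P_1,P_2$ have no zone diagram in $X=E$.
\end{thm}
\begin{proof}
Suppose that $R$ is a zone diagram. We construct a function $y$ which contradicts Lemma
\ref{lem:paradox}.

\emph{Step 1: localization.} Let $q\in P_k$ and $\|x-q\|<d(x,R_{-k})+\mu/2$. If
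$q\in Q_{i,\ell}$, then $\|x-q\|\leq9\mu$ by Lemma \ref{lem:third} and \eqref{eq:nine}.

If $q=p_i$, write $x=(\xi,e_i+w,t)$. We claim that $|w|<\rho$ and $t>-\rho$. Otherwise
$[p_i,x]$ contains a point $z=(\xi',v)$ such that either $v\in Z_i$, or $v=(e_i+w',t')$
with $|w'|=\rho$ and $t'>b_i$. In both cases $d(v,Z_i)\leq\|z-p_i\|-\rho/2$. Hence
\[
d(z,R_{-k})\leq d(v,Z_i)+2\mu<\|z-p_i\|-\mu/2,
\]
contrary to Lemma \ref{lem:basic}(b).

So whenever $q$ lies in a piece of $i$, the $H$-component of $x$ is within $2\rho$ of
$e_i$. In particular, for $x\in R_k$ all the almost nearest points of $P_k$ lie in a single
piece. Therefore $R_k$ is the union of the sets $R(Q)$ over the pieces $Q$ of $P_k$.

\emph{Step 2: the cups.} We claim that
\begin{equation}\label{eq:cup}
d(x,R(Q_{i,\ell}))=d(\pi_i x,G_\ell)\qquad(x\in E).
\end{equation}
We drop the index $i$, and note that $d(x,Q_\ell)=d(\pi x,\Lambda_\ell)$. Let
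$U_\ell=\pi(R(Q_\ell))$, and let $L=\Dom(U)$, computed in the planar model. By Lemma
\ref{lem:piece}(a), $U_\ell$ contains the balls of radius $\mu$ about the points of
$\Lambda_\ell$. By \eqref{eq:nine}, every point of $L_\ell$ is therefore within $9\mu$ of
$\Lambda_\ell$.

If $\pi x\in L_\ell$, then $d(x,Q_\ell)\leq d(\pi x,U_{1-\ell})\leq d(x,R(Q_{1-\ell}))$. As
$36\mu<\rho$, Lemma \ref{lem:piece}(b) shows that the regions of the remaining pieces of
other sites are no closer to $x$ than $Q_\ell$ is. Thus
$\pi^{-1}(L_\ell)\subseteq R(Q_\ell)$.

For $q\in\Lambda_\ell$ and $b\in\Pi$, the inequality $\|a-q\|\leq\|a-b\|$ is preserved when
$a$ is moved vertically downward in $\Pi$. So $L_\ell$ is preserved by such moves. Given
$x=(\xi,v)$ and $(\xi',\zeta')\in L_\ell$, we may move $v$ straight toward $Z$ until its
distance from $Z$ is at most $\zeta'$, and change the first coordinate of $\pi x$ to
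$\xi'$. The resulting point lies in $\pi^{-1}(L_\ell)$. This shows that
\[
d(\pi x,U_\ell)\leq d(x,R(Q_\ell))\leq d(\pi x,L_\ell)\qquad(x\in E).
\]
For $x\in R(Q_\ell)$ we deduce that
$d(\pi x,\Lambda_\ell)\leq d(x,R(Q_{1-\ell}))\leq d(\pi x,L_{1-\ell})$. In other words,
$U\subseteq\Dom(L)=\Dom^2(U)$. By Theorem \ref{thm:double}, $U\subseteq G$, and so
$L\supseteq\Dom(G)=G$. The last display now gives \eqref{eq:cup}.

\emph{Step 3: the needles.} Let $x=(\xi,e_i+w,t)\in R(p_i)$ with $t\geq1/2$. Since
$|w|<\rho$, the distance from $(e_i+w,t)$ to $Z_i$ lies between $1/3$ and
$\psi(\rho,t-b_i)$. By \eqref{eq:cup}, $\|x-p_i\|\leq\phi_i(t)$. On the other hand,
$\|x-p_i\|^2\geq t^2+\eta(\xi^2+|w|)$. Now \eqref{eq:phi} yields
\begin{equation}\label{eq:thin}
t\leq T_i,\qquad \xi^2+|w|\leq(T_i-t)/100 .
\end{equation}
Define $y(i)$ by requiring that $t_i(y(i))$ be the supremum of the heights of the points
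of $R(p_i)$.

\emph{Step 4: condition (i).} Let $j\to i$ and $\theta=\theta_{ji}$, and suppose that
$y(j)\geq\theta+1/4$ and $y(i)>0$. Choose $x=(\xi,e_i+w,s)\in R(p_i)$ with $s>t_i(0)$, and
$x'=(\xi',e_j+w',t)\in R(p_j)$ with $t>t_j(\theta+1/5)$. Then $0<s-t\leq41\delta_i$. By
\eqref{eq:psi} and $d_{ij}\geq1$,
\[
\|x-x'\|\leq d_{ij}+\eta(s-t)+\tfrac12(s-t)^2+(\xi^2+|w|)+(\xi'^2+|w'|).
\]
By \eqref{eq:thin}, the last three terms add up to at most $0.016\,\delta_i$. Moreover,
\begin{align*}
d_{ij}+\eta(s-t)-s&=(1-\eta)(t_i(1/2)-s)+\eta(t_j(\theta)-t)\\
&\leq\delta_i/40-\eta\delta_j/5\leq-0.0225\,\delta_i .
\end{align*}
Hence $\|x-x'\|<s\leq\|x-p_i\|$. This is impossible, because $p_i$ and $p_j$ lie in
different sites.

\emph{Step 5: condition (ii).} Suppose that $y(j)\leq\theta_{ji}-1/4$ for all arrows
$j\to i$. It suffices to show that $x=(0,e_i,T_i)$ belongs to $R(p_i)$. By \eqref{eq:tip}
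and \eqref{eq:cup}, its distance from $R(Q_{i,0})\cup R(Q_{i,1})$ is $T_i=\|x-p_i\|$. Let
$x'=(\xi,e_j+w,t)$ lie in the region of a piece of some $j\neq i$. Then $|w|\leq2\rho$, and
\[
\|x-x'\|-T_i\geq\Delta:=d_{ij}-T_i-|w|+\eta|T_i-t| .
\]
We check that $\Delta\geq0$. This is clear if $t<1/2$ or $d_{ij}=3/2$. By Step 1, it
remains to consider $x'\in R(p_j)$ with $t\geq1/2$, where $i$ and $j$ are joined by an
arrow. Here \eqref{eq:thin} gives $|w|\leq(T_j-t)/100$.

If $j\to i$, then $t\leq t_j(\theta_{ji}-1/4)<T_i$. The resulting lower bound for $\Delta$
is a decreasing function of $t$. Evaluating it at $t_j(\theta_{ji}-1/4)$, we get
\[
\Delta\geq-\delta_i/40+\eta\delta_j/4-\delta_j/100>0 .
\]
If $i\to j$, then $\delta_i\leq\delta_j/2$, and so
\[
d_{ij}-T_i\geq(1-\eta)(t_j(1/2)-T_i)-\delta_i\geq\delta_j-\delta_i\geq\delta_j/2 .
\]
Since $|w|\leq0.41\,\delta_j+|T_i-t|/100$, we again have $\Delta>0$.

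Thus $y$ satisfies both conditions of Lemma \ref{lem:paradox}, which is the desired
contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}
Lemma \ref{lem:greedy} does not use the linear structure. It shows that finitely many
sites in a finite metric space always have a zone diagram, which can be found in one pass
after sorting; for two sites, existence is due to \cite{RR}. The proof of Theorem
\ref{thm:main}(a) uses only bounded compactness and the existence of geodesics which do
not branch, so it applies to complete connected Riemannian manifolds as well.

Several questions remain open. We do not know whether nonexistence can occur in normed
spaces of dimension two or three with $\gamma(E)=1$, for instance for point sites in the
$\ell_1$ plane. The sites in Theorem \ref{thm:uc} are not compact, and we do not know
whether finitely many disjoint compact sites in a uniformly convex Banach space always
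have a zone diagram in the whole space. Finally, Theorem \ref{thm:uc} shows that uniform
smoothness cannot be omitted from Theorem \ref{thm:unique}, but we have not decided whether
uniform convexity can. In finite dimensions this is the uniqueness half of the conjecture
of Kawamura, Matou\v{s}ek and Tokuyama.

\begin{thebibliography}{9}
\bibitem{AMT} T. Asano, J. Matou\v{s}ek and T. Tokuyama, \emph{Zone diagrams: existence,
uniqueness, and algorithmic challenge}, SIAM J. Comput. \textbf{37} (2007), 1182--1198.

\bibitem{Kakutani} S. Kakutani, \emph{Topological properties of the unit sphere of a
Hilbert space}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 269--271.

\bibitem{KMT} A. Kawamura, J. Matou\v{s}ek and T. Tokuyama, \emph{Zone diagrams in
Euclidean spaces and in other normed spaces}, Math. Ann. \textbf{354} (2012), 1201--1221.
Numbering as in arXiv:0912.3016.

\bibitem{KRR} E. Kopeck\'a, D. Reem and S. Reich, \emph{Zone diagrams in compact subsets of
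uniformly convex normed spaces}, Israel J. Math. \textbf{188} (2012), 1--23.
arXiv:1002.3583.

\bibitem{Lindenstrauss} J. Lindenstrauss, \emph{On nonlinear projections in Banach spaces},
Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{Reem} D. Reem, \emph{On the computation of zone and double zone diagrams},
Discrete Comput. Geom. \textbf{59} (2018), 253--292. arXiv:1208.3124.

\bibitem{RR} D. Reem and S. Reich, \emph{Zone and double zone diagrams in abstract spaces},
Colloq. Math. \textbf{115} (2009), 129--145. arXiv:0708.2668.

\bibitem{Tarski} A. Tarski, \emph{A lattice-theoretical fixpoint theorem and its
applications}, Pacific J. Math. \textbf{5} (1955), 285--309.

\bibitem{Yablo} S. Yablo, \emph{Paradox without self-reference}, Analysis \textbf{53}
(1993), 251--252.
\end{thebibliography}

\end{document}
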